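\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bt}{\boxtimes}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\title{\bf Full field algebras and Frobenius algebras without rationality or $C_2$-cofiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kong showed that, over two strongly rational vertex operator algebras, conformal full field algebras with a nondegenerate invariant bilinear form are the same as commutative Frobenius algebras with trivial twist. We prove this correspondence for $C_1$-cofinite, possibly logarithmic, full field algebras, assuming neither rationality nor $C_2$-cofiniteness. For vertex operator algebras of CFT type it holds if and only if they are self-dual. The main tool is a rigidity theorem: over a simple self-dual vertex operator algebra, a $C_1$-cofinite module has a dual exactly when its contragredient is $C_1$-cofinite. We also prove that every $C_1$-cofinite module over such an algebra has finite length.
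\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Conformal full field algebras, due to Huang and Kong \cite{HK2}, describe genus-zero conformal field theories in which both chiral halves are present. The two halves are vertex operator algebras $V^L$ and $V^R$. Kong translated this analytic notion into the language of tensor categories.

\begin{thm}[{\cite[Section 4]{K}}]\label{kong}
Suppose that each of $V^L$ and $V^R$ is
\begin{enumerate}
\item simple, self-dual and of CFT type,
\item rational,
\item $C_2$-cofinite.
\end{enumerate}
Then conformal full field algebras over $V^L\otimes V^R$ with a nondegenerate invariant bilinear form are the same as commutative Frobenius algebras with trivial twist in the category of $V^L\otimes V^R$-modules, for a suitable braiding $\R_{+-}$.
\end{thm}

Conditions 2 and 3 exclude logarithmic theories and chiral algebras with infinitely many simple modules. We show that both conditions can be deleted, and that self-duality cannot. Let $\CC_V$ be the category of $C_1$-cofinite $V$-modules, on which $L(0)$ need not be semisimple. Huang \cite{H3} proved that it is a braided monoidal category for every $V$. In the setting of Theorem \ref{kong} it is the category of all modules.

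\begin{thm}\label{main}
Let $V^L$ and $V^R$ be $\N$-graded vertex operator algebras, and let $V=V^L\otimes V^R$.
\begin{enumerate}
\item If $V^L$ and $V^R$ are simple and self-dual, then the category of $C_1$-cofinite conformal full field algebras over $V$ with a nondegenerate invariant bilinear form is isomorphic to the category of commutative Frobenius algebras with trivial twist in $(\CC_V,\R_{+-})$.
\item Suppose that $V^L$ and $V^R$ are of CFT type and that every such Frobenius algebra admits a nondegenerate invariant bilinear form. Then $V^L$ and $V^R$ are simple and self-dual.
\end{enumerate}
\end{thm}

The main difficulty is the coproduct, which exists only if the underlying module has a dual. Kong obtained duals from Huang's rigidity theorem \cite{H2}. The strongest replacement known to us is due to McRae \cite{Mc3}, building on Etingof and Penneys \cite{EP}: if $V$ is simple and self-dual and \emph{$\CC_V$ is closed under contragredients}, then $\CC_V$ is a locally finite abelian ribbon category. This includes the $C_2$-cofinite case. The closure hypothesis concerns all objects of $\CC_V$ and is not known in general. Without it, $\CC_V$ has no duality functor and is not known to be abelian. We do not assume it.

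\begin{thm}\label{chiral}
Let $V$ be a simple self-dual vertex operator algebra and let $X$ be a nonzero $C_1$-cofinite module.
\begin{enumerate}
\item $X$ has a dual in $\CC_V$ if and only if its contragredient $X'$ is $C_1$-cofinite.
\item $X$ has finite length $n$, and $n!\le(\dim X/C_1(X))^{2n}$.
\item If every simple object of $\CC_V$ has a $C_1$-cofinite contragredient, then so does every object, and $\CC_V$ is abelian and rigid.
\end{enumerate}
\end{thm}

Part 1 suffices for Theorem \ref{main}, because a nondegenerate form identifies $F$ with $F'$. Part 3 reduces McRae's hypothesis to simple modules. It applies, for example, to every simple affine vertex operator algebra at a noncritical level, since all its simple modules are $C_1$-cofinite. (For affine algebras, \cite{Mc3} treats $k+h^\vee\notin\mathbb{Q}_{\ge0}$ and announces rigidity and semisimplicity for $k+h^\vee\in\mathbb{Q}_{>0}$.)

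Several ideas come from earlier work. Comparing $n!$ braids with a space of exponentially bounded dimension is the idea of \cite{EP}. Applying it to $\Hom(X'^{\bt n}\bt X^{\bt n},V)$ is the idea of \cite{Mc3}. Those papers argue by contradiction; we instead build the coevaluation from a minimal linear relation, without taking kernels in $\CC_V$. Related rigidity criteria appear in \cite{Mc1,WY}, and permutation actions are used to control growth in symmetric tensor categories in \cite{CEO}. The dictionary between operator product expansions and algebra objects goes back to \cite{HK1,K,HKL,CKM}. Our description of invariant forms extends that of Li \cite{L}, and the appendix uses the differential equation method of \cite{H1}.

Two limits should be stated. First, as in \cite[Sections 3--5]{K}, we work with the axioms of a full field algebra in operator product form. We do not treat the operadic results of \cite{K}; see \cite{Mo} for $n$-point functions under $C_1$-cofiniteness. Second, we do not know whether the hypothesis of Theorem \ref{chiral}(3) always holds. Theorem \ref{main} does not depend on it.

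Section 1 collects facts on $C_1$-cofinite modules, and Section 2 proves Theorem \ref{chiral}. Section 3 identifies full field algebras with commutative algebras, with no assumption of simplicity or self-duality. Section 4 treats invariant forms and proves Theorem \ref{main}. Section 5 gives a diagonal construction. The appendix contains the proof of one analytic statement.

Conventions: $\N$ contains $0$. We write $\one$ for the vacuum, $1_X$ or $1$ for an identity map, and $V_+=\coprod_{n>0}V_{(n)}$. CFT type means $\N$-graded with $V_{(0)}=\C\one$. Self-dual means $V\cong V'$. Weights are compared by their real parts, and positive numbers have real logarithms.

\section{$C_1$-cofinite modules}

In this section $V$ is any vertex operator algebra. A generalized module is a weak module that is the direct sum of its generalized $L(0)$-eigenspaces. A \emph{module} is a generalized module whose weight spaces are finite-dimensional and whose weights lie in finitely many sets $h+\N$. Intertwining operators may be logarithmic \cite{HLZ}.

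Let $C_1(W)$ be the span of the vectors $v_{-1}w$ with $v\in V_+$ and $w\in W$, and put $d(W)=\dim W/C_1(W)$. Suppose that $W$ is a generalized module with weights bounded below and $d(W)<\infty$. Then $W$ is spanned by the vectors $v^1_{-1}\cdots v^k_{-1}w$, with $v^i\in V_+$ and $w$ in a graded complement of $C_1(W)$. So $W$ is a finitely generated module. These modules form the category $\CC_V$. It is closed under quotients and extensions, and $\Hom(A,W)$ is finite-dimensional for $A\in\CC_V$ and any module $W$.

For $A,B\in\CC_V$, let $Q(A,B)$ be the quotient of $A\otimes B$ by the span of
\begin{equation}\label{rel}
v_{-1}a\otimes b-\sum_{j\ge0}a\otimes v_jb,\qquad
a\otimes v_{-1}b+\sum_{j\ge0}(-1)^jv_ja\otimes b\qquad(v\in V_+).
\end{equation}
In each expression the summed terms have total weight at least $1$ below that of the first term. By induction, $\dim Q(A,B)\le d(A)d(B)$. The next lemma goes back to Nahm \cite{N} and Miyamoto \cite{Mi}.

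\begin{lemma}\label{nahm}
Let $A,B\in\CC_V$, and let $Z$ be a generalized module with weights bounded below. If $Z$ is spanned by the coefficients of an intertwining operator $\Y$ of type $\binom{Z}{A\,B}$, then $d(Z)\le d(A)d(B)$.
\end{lemma}
\begin{proof}
Let $\mu$ be a finite sum of homogeneous functionals on $Z$ that vanish on $C_1(Z)$. Since $v_{-1-j}=(L(-1)^jv)_{-1}/j!$, the iterate and commutator formulas show that $a\otimes b\mapsto\langle\mu,\Y(a,1)b\rangle$ kills (\ref{rel}). If this functional is zero, then the $L(-1)$-derivative property shows that all derivatives of $\langle\mu,\Y(a,z)b\rangle$ vanish at $z=1$, so $\mu=0$. Thus the graded dual of $Z/C_1(Z)$ embeds in $Q(A,B)^*$.
\end{proof}

\begin{thm}[{\cite[Theorem 1.2]{H3}}]\label{huang}
The category $\CC_V$ has a vertex tensor category structure in the sense of \cite{HLZ}. In particular it is braided monoidal, with the following description.
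\begin{enumerate}
\item There is an intertwining operator $\Y_{A,B}$ of type $\binom{A\bt B}{A\,B}$ such that, for $W\in\CC_V$, the map $h\mapsto h\Y_{A,B}$ is a bijection from $\Hom(A\bt B,W)$ to the intertwining operators of type $\binom{W}{A\,B}$.
\item Products converge absolutely for $|z_1|>|z_2|>0$, and iterates for $|z_2|>|z_1-z_2|>0$. For $z_1>z_2>z_1-z_2>0$, the associativity isomorphism satisfies
\[
\A\,\Y(a,z_1)\Y(b,z_2)c=\Y(\Y(a,z_1-z_2)b,z_2)c .
\]
\item The unit isomorphisms and the braiding satisfy
\begin{gather*}
l\,\Y(v,x)a=Y(v,x)a,\qquad r\,\Y(a,x)v=e^{xL(-1)}Y(v,-x)a,\\
\R_+\Y(a,x)b=e^{xL(-1)}\Y(b,e^{\pi i}x)a .
\end{gather*}
\end{enumerate}
\end{thm}

In parts 2 and 3 we have dropped the subscripts of $\Y$. The coefficients of $\Y_{A,B}$ span $A\bt B$. So $\bt$ preserves surjections, and $d(A\bt B)\le d(A)d(B)$. By Lemma \ref{nahm}, part 1 holds for every module $W$.

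Submodules of objects of $\CC_V$ need not lie in $\CC_V$, so we use the following notation. For submodules $A_0\subset A$ and $B_0\subset B$, let $A_0\cdot B_0\subset A\bt B$ be the submodule spanned by the coefficients of $\Y(a,x)b$ with $a\in A_0$ and $b\in B_0$. Then
\begin{equation}\label{dot}
\begin{gathered}
(f\bt g)(A_0\cdot B_0)=f(A_0)\cdot g(B_0),\qquad l(V\cdot A_0)=A_0=r(A_0\cdot V),\\
\R_+(A_0\cdot B_0)=B_0\cdot A_0,\qquad \A(A_0\cdot(B_0\cdot C_0))=(A_0\cdot B_0)\cdot C_0 .
\end{gathered}
\end{equation}
For the last equality, note that a homogeneous functional kills one side exactly when the corresponding products, or equivalently iterates, vanish.

Following \cite{K}, we give the graded dual $W'$ of a module the structure
\[
\langle Y(v,x)w',w\rangle=\langle w',Y(e^{-xL(1)}x^{-2L(0)}v,-x^{-1})w\rangle .
\]
It is isomorphic to the usual contragredient \cite{FHL}, and the transpose of $L(n)$ is $(-1)^nL(-n)$. Put $J(x)=e^{-x^{-1}L(-1)}e^{-xL(1)}x^{-2L(0)}$.

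\begin{lemma}\label{adj}
For modules $Z$ and $X$, the formula
\begin{equation}\label{pair}
\langle\mathcal{E}(u,x)w,\one\rangle=\langle J(x)\varphi(u),w\rangle
\end{equation}
gives a bijection between intertwining operators $\mathcal{E}$ of type $\binom{V'}{Z\,X}$ and module maps $\varphi:Z\to X'$. For submodules $Z_0$ and $X_0$, we have $\mathcal{E}(Z_0,x)X_0=0$ if and only if $\langle\varphi(Z_0),X_0\rangle=0$.
\end{lemma}
\begin{proof}
Intertwining operators $\Y$ of type $\binom{X'}{Z\,V}$ correspond to module maps $\varphi$ by $\Y(u,x)v=e^{xL(-1)}Y(v,-x)\varphi(u)$. They correspond to operators $\mathcal{E}$ by the adjoint isomorphism (\cite[Part II]{HLZ}, in the convention of \cite[Section 4.1]{K})
\[
\langle\mathcal{E}(u,x)w,v\rangle=\langle w,\Y(e^{-xL(1)}x^{-2L(0)}u,e^{\pi i}x^{-1})v\rangle .
\]
Taking $v=\one$ gives (\ref{pair}). At $x=1$ the right side of (\ref{pair}) is $\langle e^{-L(1)}\varphi(u),e^{L(1)}w\rangle$. Now $e^{\pm L(1)}$ is invertible on every submodule, and a submodule of $V'$ that annihilates $\one$ is zero. The last assertion follows, and so does the fact that (\ref{pair}) determines each of $\mathcal{E}$ and $\varphi$ from the other.
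\end{proof}

The following statement is proved in the appendix. It allows two modules outside $\CC_V$, which Theorem \ref{huang} does not.

\begin{prop}\label{four}
Let $A,B,W_1\in\CC_V$, and let $W_0$ and $W_2$ be any modules. Let $\Y_1$ and $\Y_2$ be intertwining operators of types $\binom{W_2}{B\,W_1}$ and $\binom{W_1}{A\,W_0}$.
\begin{enumerate}
\item The series $\langle w',\Y_1(b,z_1)\Y_2(a,z_2)w\rangle$ converges absolutely for $|z_1|>|z_2|>0$. It continues analytically along every path on which $z_1z_2(z_1-z_2)\ne0$.
\item If $A_0\cdot B_0=0$ in $A\bt B$, then this series vanishes for all $a\in A_0$ and $b\in B_0$.
\end{enumerate}
\end{prop}

\section{Rigidity and finite length}

In this section we prove Theorem \ref{chiral}. We assume that $V$ is simple and self-dual, and we identify $V'$ with $V$. We suppress $\A$, $l$ and $r$, and write $X^n$ for $X^{\bt n}$. The braid group $B_n$ acts on $X^n$, with generators $s_1,\dots,s_{n-1}$ acting by $\R_+$. Define subsets $\Sigma_n\subset B_n$ by $\Sigma_1=\{1\}$ and
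\[
\Sigma_n=\{\beta\gamma_i\mid \beta\in\Sigma_{n-1},\ 1\le i\le n\},\qquad
\gamma_i=s_{n-1}s_{n-2}\cdots s_i,\quad\gamma_n=1 .
\]
The set $\Sigma_n$ maps bijectively onto the symmetric group $S_n$.

\subsection{Construction of duals}

Suppose that $X\ne0$ and $Y=X'$ both lie in $\CC_V$. Let $e:Y\bt X\to V$ correspond to $1_{X'}$ under Lemma \ref{adj}. That lemma gives two facts for $Z\in\CC_V$:
\begin{itemize}
\item[(a)] $q\mapsto e(q\bt1_X)$ is a bijection $\Hom(Z,Y)\to\Hom(Z\bt X,V)$;
\item[(b)] $f\mapsto e(1_Y\bt f)$ is injective on $\Hom(Z,X)$.
\end{itemize}

\begin{thm}\label{rigid}
There is a morphism $\eta_X:V\to X\bt Y$ with
\[
(1_X\bt e)(\eta_X\bt1_X)=1_X,\qquad(e\bt1_Y)(1_Y\bt\eta_X)=1_Y .
\]
\end{thm}
\begin{proof}
\emph{Step 1: a minimal relation.} Let $V_{\min}$ be the lowest weight space of $V$. A nonzero morphism $Z\to V$ is surjective, and its composite with the projection to $V_{\min}$ kills $C_1(Z)$. Hence $\dim\Hom(Z,V)\le d(Z)\dim V_{\min}$, and
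\[
\dim\Hom(Y^n\bt X^n,V)\le (d(X)d(Y))^n\dim V_{\min}.
\]
Put $e_1=e$ and $e_n=e(1_Y\bt e_{n-1}\bt1_X)$. For large $n$, the $n!$ morphisms $e_n(1_{Y^n}\bt\beta)$ with $\beta\in\Sigma_n$ are linearly dependent. Take the least such $n$. We have $n\ge2$, since $e\neq0$. Write a dependence as
\[
\sum_{i=1}^k e_n(1\bt f_i\gamma_i)=0,
\]
where each $f_i$ is a formal linear combination of elements of $\Sigma_{n-1}$ and $f_k\ne0$. Put
\[
P=Y^{n-1}\bt X^{n-1},\qquad\phi=e_{n-1}(1\bt f_k):P\to V .
\]
By minimality $\phi\ne0$. So $\phi$ is surjective.

\emph{Step 2: a coevaluation defined on $P$.} The braid relations give $\gamma_is_j=s_{j-1}\gamma_i$ for $j>i$. So for $i<k$,
\[
f_i\gamma_i\gamma_k^{-1}=u_i\,s_{n-1}\,v_i,\qquad
u_i=f_i\,s_{k-1}^{-1}\cdots s_{n-2}^{-1},\quad v_i=s_{n-2}\cdots s_i ,
\]
with $u_i,v_i\in\C B_{n-1}$. Compose the dependence with $1\bt\gamma_k^{-1}$ and apply (b). We obtain an identity of morphisms $P\bt X\to X$:
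\begin{equation}\label{dep}
\phi\bt1_X=-\sum_{i<k}\big(e_{n-1}(1\bt u_i)\bt1_X\big)(1\bt s_{n-1})(1\bt v_i\bt1_X).
\end{equation}
By (a), $e_{n-1}(1\bt u_i)=e(q_i\bt1_X)$ for some $q_i:Y^{n-1}\bt X^{n-2}\to Y$. So the $i$-th summand of (\ref{dep}) is $(e\bt1_X)(1_Y\bt\R_+)(h_i\bt1_X)$, where
\[
h_i=(q_i\bt1_X)(1\bt v_i):P\to Y\bt X .
\]
The hexagon axiom and naturality give $(e\bt1_X)(1_Y\bt\R_+)(\R_+\bt1_X)=1_X\bt e$ on $X\bt Y\bt X$. Therefore the morphism
\begin{equation}\label{g}
g=-\sum_{i<k}\R_+^{-1}(q_i\bt1_X)(1\bt v_i):P\to X\bt Y
\end{equation}
satisfies the first of the identities
\begin{equation}\label{zig}
(1_X\bt e)(g\bt1_X)=\phi\bt1_X,\qquad(e\bt1_Y)(1_Y\bt g)=1_Y\bt\phi .
\end{equation}
The second follows from the first by (a), since both of its sides give $e(1_Y\bt\phi\bt1_X)$ when paired with $X$.

\emph{Step 3: descent to $V$.} Evaluate $(1_X\bt e\bt1_Y)(g\bt g)$ using each identity in (\ref{zig}). This gives $\phi\bt g=g\bt\phi$ as morphisms $P\bt P\to X\bt Y$. Let $K=\ker\phi$. By (\ref{dot}), $\phi\bt g$ maps $P\cdot K$ onto $g(K)$, while $g\bt\phi$ maps it to zero. So $g(K)=0$, and $g=\eta_X\phi$ for a module map $\eta_X$. Since $\phi\bt1_X$ and $1_Y\bt\phi$ are surjective, (\ref{zig}) gives the two required identities.
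\end{proof}

\begin{lemma}\label{conv}
Let $Z,X\in\CC_V$, and suppose that $\varepsilon:Z\bt X\to V$ is the evaluation of a duality. Then the corresponding map $\varphi:Z\to X'$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $\eta$ be the coevaluation, and let $K\subset X$ be the annihilator of $\varphi(Z)$. By Lemma \ref{adj}, $\varepsilon(Z\cdot K)=0$. By (\ref{dot}), $(1\bt\varepsilon)(\eta\bt1)$ kills $K$. This map is the identity, so $K=0$ and $\varphi$ is surjective. In the same way $(\varepsilon\bt1)(1\bt\eta)=1_Z$ kills $\ker\varphi$.
\end{proof}

Theorem \ref{rigid} and Lemma \ref{conv} prove Theorem \ref{chiral}(1).

\subsection{Finite length}

\begin{lemma}\label{domain}
Let $A,B\in\CC_V$. If $A_0\subset A$ and $B_0\subset B$ are nonzero submodules, then $A_0\cdot B_0\ne0$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{four} with $W_0=A'$, $W_1=V$ and $W_2=B$. Let $\Y_2$ be the pairing of type $\binom{V}{A\,A'}$ from Lemma \ref{adj}, and let $\Y_1(b,x)v=e^{xL(-1)}Y(v,-x)b$. The coefficients of $\Y_2(A_0,x)A'$ span a nonzero submodule of $V$, which must be $V$. Since $\Y_1(b,x)\one\ne0$ for $b\neq0$, the product does not vanish for all $a\in A_0$ and $b\in B_0$.
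\end{proof}

\begin{proof}[Proof of Theorem \ref{chiral}(2)]
Let $X=K_0\supsetneq K_1\supsetneq\dots\supsetneq K_n$ be a chain of submodules. We show that $n!\le d(X)^{2n}$, which bounds $n$.

Put $Z=X^n$. For $\sigma\in S_n$, consider the submodule and the quotient map
\[
U_\sigma=K_{\sigma(1)-1}\cdot\ \cdots\ \cdot K_{\sigma(n)-1}\subset Z,\qquad
\pi_\sigma:Z\to (X/K_{\sigma(1)})\bt\cdots\bt(X/K_{\sigma(n)}).
\]
If $\tau\ne\sigma$, then $\tau(i)>\sigma(i)$ for some $i$, so $\pi_\sigma(U_\tau)=0$. By Lemma \ref{domain} and induction, $\pi_\sigma(U_\sigma)\ne0$.

By (\ref{dot}), $U=\sum_\sigma U_\sigma$ is stable under $B_n$. The group $B_n$ also acts by braidings on the direct sum of the targets of the $\pi_\sigma$, and $\pi=\bigoplus_\sigma\pi_\sigma$ is equivariant. Thus $B_n$ acts on
\[
\pi(U)=\bigoplus_\sigma\pi_\sigma(U_\sigma),
\]
and a braid with nontrivial permutation moves every summand. Let $H$ be a nonzero weight space of $\pi(U)$. Every such braid has trace zero on $H$.

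Suppose that $n!>d(X)^{2n}$. Since $d(Z)\le d(X)^n$, some nontrivial combination $\xi=\sum_{\beta\in\Sigma_n}c_\beta\beta$ acts as zero on $Z/C_1(Z)$. Choose $\alpha$ with $c_\alpha\ne0$. The module map $\alpha^{-1}\xi$ has image in $C_1(Z)$. So its $k$-th power has image in the span of the vectors $v^1_{-1}\cdots v^k_{-1}w$ with $v^i\in V_+$. Hence it is nilpotent on each weight space of $Z$, and on the subquotient $H$. But its trace on $H$ is $c_\alpha\dim H\ne0$, a contradiction.
\end{proof}

\begin{lemma}\label{kernel}
Let $p:M\to X$ be a surjection in $\CC_V$, and suppose that $X'\in\CC_V$. Then $\ker p\in\CC_V$.
\end{lemma}
\begin{proof}
We may assume $X\ne0$ and use the notation of the proof of Theorem \ref{rigid}. Put $\tilde P=Y^{n-1}\bt M^{n-1}$, $\tilde p=1\bt p^{\bt(n-1)}:\tilde P\to P$, and
\[
\tilde g=-\sum_{i<k}\R_+^{-1}\big(q_i(1\bt p^{\bt(n-2)})\bt1_M\big)(1\bt v_i):\tilde P\to M\bt Y .
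\]
By (\ref{g}) and naturality, $(p\bt1_Y)\tilde g=g\tilde p$. Define
\[
\kappa=\phi\tilde p\bt1_M-(1_M\bt e)(\tilde g\bt p):\tilde P\bt M\to M .
\]
By (\ref{zig}), $p\kappa=0$. The second term of $\kappa$ kills $\tilde P\cdot\ker p$, and the first maps it onto $\ker p$. So $\ker p$ is the image of $\kappa$, which lies in $\CC_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chiral}(3)]
We use induction on the length of $M\in\CC_V$. Choose a simple quotient $X$ of $M$, with kernel $K$. By hypothesis $X'\in\CC_V$. So $K\in\CC_V$ by Lemma \ref{kernel}, and $K'\in\CC_V$ by induction. The module $M'$ is an extension of $K'$ by $X'$, so it lies in $\CC_V$. Being closed under quotients and contragredients, $\CC_V$ is closed under submodules. It is therefore abelian, and it is rigid by Theorem \ref{rigid}.
\end{proof}

\section{Commutative associative algebras in $\CC_{V^L\otimes V^R}$}

In this section $V=V^L\otimes V^R$, where $V^L$ and $V^R$ are arbitrary $\N$-graded vertex operator algebras. We cannot decompose a $V$-module into tensor products of $V^L$- and $V^R$-modules, as is done in \cite{K}. We split correlation functions instead.

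A $V$-module $W$ is the direct sum of the joint generalized eigenspaces $W_{[m,n]}$ of $L^L(0)$ and $L^R(0)$. Put $W_{[*,n]}=\coprod_mW_{[m,n]}$, which is a $V^L$-module. Define the $V^R$-module $W_{[m,*]}$ in the same way.

\begin{lemma}\label{slice}
If $W\in\CC_V$, then $W_{[*,n]}\in\CC_{V^L}$ and $W_{[m,*]}\in\CC_{V^R}$.
\end{lemma}
\begin{proof}
Let $C_1^L(W)$ and $C_1^R(W)$ be formed using $V^L$ and $V^R$. For homogeneous $u\otimes v\in V_+$, each term of $(u\otimes v)_{-1}=\sum_{j}u_{-1-j}v_{-1+j}$ has image in one of these two spaces. So $C_1(W)=C_1^L(W)+C_1^R(W)$. It follows that the right weights of $W$ lie in finitely many sets $n+\N$.

The space $C_1^R(W)\cap W_{[*,n]}$ is therefore the sum of the images of finitely many $V^L$-module maps $v_{-1}:W_{[*,n-\wt v]}\to W_{[*,n]}$, with $v\in V^R_+$. By induction on $n$ it is $C_1$-cofinite over $V^L$. The quotient of $W_{[*,n]}$ by it is $C_1$-cofinite over $V^L$ because $d(W)<\infty$. Hence so is $W_{[*,n]}$. The other assertion is symmetric.
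\end{proof}

Let $x$ and $\bar x$ be independent variables, and put $D(x,\bar x)=x^{L^L(0)}\bar x^{L^R(0)}$. To an intertwining operator $\Y$ for $V$ we attach
\[
\YY(a;x,\bar x)=D(x,\bar x)\,\Y(D(x,\bar x)^{-1}a,1)\,D(x,\bar x)^{-1}.
\]
Then $\YY(a;x,x)=\Y(a,x)$. The operator $\YY$ satisfies the Jacobi identity and the derivative property for $V^L$ in $x$, and for $V^R$ in $\bar x$. In particular, the coefficient of a monomial in $\bar x$ and $\log\bar x$ restricts to $V^L$-intertwining operators among the modules of Lemma \ref{slice}.

\begin{lemma}\label{split}
Let $A,B,C,W\in\CC_V$ and $h:A\bt(B\bt C)\to W$. Consider the series
\begin{gather}
\langle w',h\,\YY(a;z_1,\zeta_1)\YY(b;z_2,\zeta_2)c\rangle,\label{prod}\\
\langle w',h\A^{-1}\,\YY(\YY(a;z_1-z_2,\zeta_1-\zeta_2)b;z_2,\zeta_2)c\rangle.\label{iter}
\end{gather}
Each converges absolutely when both $(z_1,z_2)$ and $(\zeta_1,\zeta_2)$ lie in the corresponding domain of Theorem \ref{huang}(2). They agree near the positive real points of their common domain. They continue analytically along every path on which $z_1z_2(z_1-z_2)\zeta_1\zeta_2(\zeta_1-\zeta_2)\ne0$.
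\end{lemma}
\begin{proof}
We may assume that the vectors are homogeneous for both gradings. Let $A_*,B_*,C_*,W_*$ be the $V^L$-summands from Lemma \ref{slice} that contain $a$, $b$, $c$ and support $w'$. In (\ref{prod}), the coefficient of any monomial in the $\zeta_i$ and $\log\zeta_i$ has the form
\[
\langle w',h'\,\Y(a,z_1)\Y(b,z_2)c\rangle,\qquad h'\in\Hom_{V^L}(A_*\bt(B_*\bt C_*),W_*).
\]
These series form a finite-dimensional space $E^L$. Likewise, the coefficients of the monomials in the $z_i$ and $\log z_i$ lie in a finite-dimensional space $E^R$ of products of $V^R$-intertwining operators. An array whose columns lie in $E^L$ and whose rows lie in $E^R$ belongs to $E^L\otimes E^R$. So (\ref{prod}) is a finite sum of terms $f^L(z_1,z_2)f^R(\zeta_1,\zeta_2)$, and it converges and continues by Proposition \ref{four}(1). The same argument, with Theorem \ref{huang}(2), proves that (\ref{iter}) converges.

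By Theorem \ref{huang}(2) for $V$, the two functions agree, for all vectors, at a positive real point with $z_i=\zeta_i$. Each partial derivative of either function is obtained by applying $L^L(-1)$ or $L^R(-1)$ to $a$ or $b$. So their Taylor series at that point coincide.
\end{proof}

The operator $\theta^R=e^{2\pi iL^R(0)}$ is a natural automorphism of $V$-modules. Define
\begin{equation}\label{Rpm}
\R_{+-}=(\theta^R)^{-1}(\theta^R\bt\theta^R)\R_+,\qquad\theta=e^{2\pi i(L^L(0)-L^R(0))}.
\end{equation}
By Theorem \ref{huang}(3),
\begin{equation}\label{braid}
\R_{+-}\YY(a;x,\bar x)b=e^{xL^L(-1)+\bar xL^R(-1)}\YY(b;e^{\pi i}x,e^{-\pi i}\bar x)a .
\end{equation}
So, in the rational case, $\R_{+-}$ is the braiding used in \cite{K}.

Let $\mathrm{Conf}$ be the space of triples of distinct complex numbers, and write $z_{ij}=z_i-z_j$. For $h$ as in Lemma \ref{split}, let $\Phi_h$ be the analytic continuation of
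\[
\langle w',e^{z_3L^L(-1)+\zeta_3L^R(-1)}h\,\YY(a;z_{13},\zeta_{13})\YY(b;z_{23},\zeta_{23})c\rangle
\]
from the real chamber $z_1>z_2>z_3$, $\zeta_1>\zeta_2>\zeta_3$ to the universal cover of $\mathrm{Conf}\times\mathrm{Conf}$. As the vectors vary, these functions determine $h$.

\begin{prop}\label{hex}
Let $\beta$ be the isomorphism of triple tensor products that exchanges two adjacent groups of factors by $\R_{+-}$. Then $\Phi_{h\beta}$ is obtained from $\Phi_h$ by permuting the arguments and continuing along $(\gamma,\bar\gamma)$, where $\gamma$ is the counterclockwise half-turn exchanging the two groups of points. Consequently $\R_{+-}$ is a braiding on $\CC_V$, with twist $\theta$.
\end{prop}
\begin{proof}
We display only the left variables. Suppose that $\beta$ exchanges $B$ and $C$, and take $z_{23}$ small. By (\ref{braid}) and translation covariance, $\beta$ sends $e^{z_3L(-1)}\YY(a;z_{13})\YY(b;z_{23})c$ to
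\[
e^{z_2L(-1)}\YY(a;z_{12})\YY(c;e^{\pi i}z_{23})b .
\]
If $\beta$ exchanges $A$ and $B\bt C$, it sends the same vector to
\[
e^{z_1L(-1)}\YY(\YY(b;z_{23})c;e^{\pi i}z_{13})a .
\]
Starting instead from $e^{z_3L(-1)}\YY(\YY(a;z_{12})b;z_{23})c$ with $z_{12}$ small, the exchange of $A$ and $B$ and the exchange of $A\bt B$ and $C$ give, respectively,
\[
e^{z_3L(-1)}\YY(\YY(b;e^{\pi i}z_{12})a;z_{13})c,\qquad
e^{z_2L(-1)}\YY(c;e^{\pi i}z_{23})\YY(a;z_{12})b .
\]
In the right variables $e^{\pi i}$ is replaced by $e^{-\pi i}$. In each case the half-turn stays in the domain of convergence of the displayed series, so Lemma \ref{split} gives the first assertion.

The half-turn exchanging a point with a pair is homotopic to two successive half-turns of single points. This gives both hexagon identities. Applying (\ref{braid}) twice gives $\R_{+-}^2=\theta(\theta\bt\theta)^{-1}$.
\end{proof}

We take as our definition the axioms of \cite[Theorem 3.2]{K}, allowing logarithms.

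\begin{defn}\label{ffa}
A \emph{$C_1$-cofinite conformal full field algebra over $V$} is a module $F\in\CC_V$ with an intertwining operator $\Y$ of type $\binom{F}{F\,F}$ and an injective module map $\rho:V\to F$. Writing $\one$ also for $\rho(\one)$, we require:
\begin{enumerate}
\item $\Y(\one,x)=1_F$ and $\Y(u,x)\one\in u+xF[[x]]$;
\item $\YY(u;z_1,\zeta_1)\YY(v;z_2,\zeta_2)=\YY(\YY(u;z_1-z_2,\zeta_1-\zeta_2)v;z_2,\zeta_2)$ for matrix coefficients, near the positive real points of the common domain of convergence;
\item $e^{2\pi i(L^L(0)-L^R(0))}=1_F$;
\item $\YY(u;1,1)v=e^{L^L(-1)+L^R(-1)}\YY(v;e^{\pi i},e^{-\pi i})u$.
\end{enumerate}
\end{defn}

Correspondingly, algebras in $\CC_V$ are required to have an injective unit. For simple $V$ this only excludes the zero algebra.

\begin{thm}\label{alg}
The category of $C_1$-cofinite conformal full field algebras over $V$ is isomorphic to the category of commutative associative algebras $(F,m,\rho)$ in $(\CC_V,\R_{+-})$ with $\theta_F=1_F$.
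\end{thm}
\begin{proof}
The formula $\Y=m\Y_{F,F}$ matches intertwining operators with morphisms $m:F\bt F\to F$, compatibly with module maps. An intertwining operator of type $\binom{F}{V\,F}$ or $\binom{F}{F\,V}$ is determined by its value on $\one$. Also, the second part of axiom 1 says that $\Y(u,x)\one=e^{xL(-1)}u$. So axiom 1 is equivalent to $m(\rho\bt1)=l$ and $m(1\bt\rho)=r$. By Lemma \ref{split}, axiom 2 is equivalent to $m(1\bt m)=m(m\bt1)\A$. Axiom 3 says that $\theta_F=1_F$. By (\ref{braid}), axiom 4 is equivalent to $m\R_{+-}=m$.
\end{proof}

\section{Frobenius algebras in $\CC_{V^L\otimes V^R}$}

In this section we classify invariant bilinear forms and prove Theorem \ref{main}. We keep the assumptions of Section 3 and fix an algebra $F$ as in Definition \ref{ffa}.

\subsection{Invariant bilinear forms}

As in \cite[Section 2]{K}, a bilinear form on $F$ is \emph{invariant} if
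\begin{equation}\label{inv}
(w_2,\YY(u;x,\bar x)w_1)=\big(\YY(e^{-xL^L(1)-\bar xL^R(1)}D(x,\bar x)^{-2}u;\,e^{\pi i}x^{-1},e^{-\pi i}\bar x^{-1})w_2,\,w_1\big).
\end{equation}

Since $\theta_F=1_F$, the operators $D(z)=D(z,\bar z)$ and $\YY(u;z)=\YY(u;z,\bar z)$ are single-valued for $z\in\C^\times$. Put
\[
L_k(z)=zL^L(k)+\bar zL^R(k),\qquad u^*_z=e^{-L_1(z)}D(z^{-2})u .
\]
Suppose that a form makes $L^L(0)$ and $L^R(0)$ self-adjoint. Then both sides of (\ref{inv}) are finite sums of monomials in $x$, $\bar x$ and their logarithms. These monomials remain linearly independent at $(x,\bar x)=(z,\bar z)$. So for such a form (\ref{inv}) is equivalent to
\begin{equation}\label{inv2}
(w_2,\YY(u;z)w_1)=(\YY(u^*_z;-1/z)w_2,w_1)\qquad(z\in\C^\times).
\end{equation}

\begin{prop}\label{forms}
For $\epsilon\in\Hom(F,V')$, let $\varphi:F\to F'$ correspond to $\epsilon m$ under Lemma \ref{adj}, and put $(u,w)=\langle\varphi(u),w\rangle$. This gives a bijection from $\Hom(F,V')$ to the space of invariant bilinear forms on $F$. All these forms are symmetric.
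\end{prop}
\begin{proof}
Start with an invariant form. Taking $u\in\rho(V)$ in (\ref{inv}) shows that $w\mapsto(w,\cdot)$ is a module map $\varphi:F\to F'$. So $\langle\epsilon(w),v\rangle=(\rho(v),w)$ defines a module map $\epsilon:F\to V'$. Taking $w_2=\one$ and $\bar x=x$ in (\ref{inv}) gives
\[
\langle\epsilon\Y(u,x)w,\one\rangle=(J(x)u,w).
\]
So the form comes from $\epsilon$.

Conversely, start with $\epsilon$, and put $\lambda(w)=\langle\epsilon(w),\one\rangle$. This functional determines $\epsilon$. It vanishes on the images of $L^L(k)$ and $L^R(k)$ for $k=0,\pm1$. The associated form makes $L^L(0)$ and $L^R(0)$ self-adjoint. Setting $x=1$ in (\ref{pair}) and conjugating by $D(z)$ gives
\begin{equation}\label{two}
\lambda(\YY(u;z)w)=(e^{-L_{-1}(1/z)}u^*_z,w).
\end{equation}
In particular $\lambda=(\one,\cdot)$, so the form determines $\epsilon$. It remains to prove symmetry and (\ref{inv2}).

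The morphism $h=m(1\bt m)$ is unchanged by braiding adjacent factors. Take $w'=\lambda$ and $\zeta_i=\bar z_i$ in $\Phi_h$. By Proposition \ref{hex}, the result is a single-valued real-analytic function $\Lambda(u_1,u_2,u_3;z_1,z_2,z_3)$ on $\mathrm{Conf}$, symmetric in the pairs $(u_i,z_i)$.

Let $G$ be the group of M\"obius transformations. Each $g\in G$ with $g(0)\ne\infty$ is uniquely a product $\tau_z\sigma_b\delta_a$, where
\[
\tau_z(t)=t+z,\qquad\sigma_b(t)=t/(1-bt),\qquad\delta_a(t)=at .
\]
The assignment $\sigma_b\delta_a\mapsto e^{L_1(b)}D(a)$ is a representation on $F$ of the stabilizer of $0$. For $g_i=\tau_{z_i}\sigma_{b_i}\delta_{a_i}$ with distinct $z_i$, put
\[
[u_1,g_1;\,u_2,g_2;\,u_3,g_3]=\Lambda(\tilde u_1,\tilde u_2,\tilde u_3;z_1,z_2,z_3),\qquad\tilde u_i=e^{L_1(b_i)}D(a_i)u_i .
\]

We claim that this bracket is invariant under simultaneous left multiplication of the $g_i$ by $G$. It is invariant under translations, because $\lambda$ vanishes on the images of $L^L(-1)$ and $L^R(-1)$. So it is enough to check infinitesimal invariance under $\delta_a$ and $\sigma_b$ when $z_3=0$. We have
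\[
\delta_a\tau_z=\tau_{az}\delta_a,\qquad
\sigma_b\tau_z=\tau_{z/(1-bz)}\,\sigma_{b(1-bz)}\,\delta_{(1-bz)^{-2}} .
\]
Differentiating these gives the right sides of the commutator formulas
\begin{align*}
[L^L(0),\YY(u;z)]&=z\partial_z\YY(u;z)+\YY(L^L(0)u;z),\\
[L^L(1),\YY(u;z)]&=z^2\partial_z\YY(u;z)+\YY((L^L(1)+2zL^L(0))u;z),
\end{align*}
and of their analogues for $L^R$. Since $\lambda$ vanishes on the images of these operators, infinitesimal invariance follows. For a given triple, the set of $g$ with all $gg_i(0)$ finite is the complement of a complex hypersurface in $G$, so it is connected. This proves the claim. It also shows that the bracket extends to a continuous, symmetric, $G$-invariant function on all triples for which the points $g_i(0)\in\C\cup\{\infty\}$ are distinct.

Let $j(t)=-1/t$. Then $j\tau_y=\tau_{-1/y}\sigma_{-y}\delta_{y^{-2}}$, and $(w^*_y)^*_{-1/y}=w$. For small $y>0$, (\ref{two}) gives
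\[
[w_2,j\tau_y;\,u,\tau_z;\,w_1,1]
=\lambda\big(\YY((w_2)^*_y;-1/y)\YY(u;z)w_1\big)
=(e^{L_{-1}(y)}w_2,\YY(u;z)w_1).
\]
The last expression is a convergent power series in $y$. Letting $y\to0$, we obtain
\[
[w_2,j;\,u,\tau_z;\,w_1,1]=(w_2,\YY(u;z)w_1).
\]
Now multiply on the left by $j$, and use the symmetry of the bracket:
\[
(w_2,\YY(u;z)w_1)=[w_1,j;\,u^*_z,\tau_{-1/z};\,w_2,1]=(w_1,\YY(u^*_z;-1/z)w_2).
\]
The case $u=\one$ shows that the form is symmetric. The general case is then (\ref{inv2}).
\end{proof}

\subsection{The Frobenius structure}

A Frobenius algebra is an algebra and a coalgebra such that
\[
(1\bt m)(\Delta\bt1)=\Delta m=(m\bt1)(1\bt\Delta).
\]
We use a standard fact, valid in any monoidal category \cite{St}. A morphism $\epsilon$ from an algebra $F$ to the unit object is the counit of a Frobenius structure if and only if $\epsilon m$ is the evaluation of a duality of $F$ with itself. The coproduct is then unique, and equals $(1\bt m)(\eta\bt1)$, where $\eta$ is the coevaluation.

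In Theorem \ref{main}, morphisms are algebra homomorphisms that preserve the form or the counit, respectively.

\begin{proof}[Proof of Theorem \ref{main}]
(1) The algebra $V$ is simple and self-dual \cite{FHL}. Fix an isomorphism $V'\cong V$. By Theorem \ref{alg} and Proposition \ref{forms}, full field algebras with an invariant form correspond bijectively to commutative algebras $F$ with $\theta_F=1_F$ and a morphism $\epsilon:F\to V$. The form is nondegenerate exactly when the map $\varphi:F\to F'$ attached to $\epsilon m$ is an isomorphism.

If $\varphi$ is an isomorphism, then $F'\in\CC_V$. By Theorem \ref{rigid}, $e:F'\bt F\to V$ is the evaluation of a duality, and hence so is $\epsilon m=e(\varphi\bt1)$. (Being an evaluation does not depend on the choice of braiding.) So $\epsilon$ is the counit of a unique Frobenius structure. Conversely, if $\epsilon$ is such a counit, then $\varphi$ is an isomorphism by Lemma \ref{conv}.

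Finally, by (\ref{two}) and the formula $\lambda=(\one,\cdot)$, an algebra homomorphism preserves the form if and only if it preserves $\epsilon$.

(2) The unit object $V$ is a commutative Frobenius algebra with trivial twist. By hypothesis it has a nondegenerate invariant form, so $V\cong V'$. Since $V^R_{(0)}=\C\one$, the part of $V$ of right weight zero is $V^L$. Hence $V^L\cong(V^L)'$. A proper ideal of $V^L$ lies in $V^L_+$, so it is orthogonal to $\one$. By invariance it is orthogonal to all of $V^L$, so it is zero. The same argument applies to $V^R$.
\end{proof}

\begin{rema}
Nothing is gained by passing to the larger monoidal category of unions of $C_1$-cofinite modules \cite{MN}. For a Frobenius algebra $F$ in that category, the image of the coevaluation lies in $E\cdot E$ for some $C_1$-cofinite submodule $E$. The duality identity then forces $F=E$.

Duals still exist locally. Let $V$ be simple and self-dual, and let $F\cong F'$ be such a union with finite-dimensional weight spaces. If $E\subset F$ is $C_1$-cofinite, then $E'$ is a quotient of $F$, and it has finite length by Theorem \ref{chiral}(2). So $E'$ is the image of a $C_1$-cofinite submodule of $F$, and $E$ has a dual by Theorem \ref{rigid}.
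\end{rema}

\section{Construction}

In this section we combine Theorem \ref{main} with known categorical results to extend the diagonal construction of \cite{HK2,K}. Here a modular tensor category is a finite ribbon category with nondegenerate braiding. It need not be semisimple.

\begin{cor}
Let $U$ be a simple self-dual $\N$-graded vertex operator algebra whose simple $C_1$-cofinite modules have $C_1$-cofinite contragredients. Let $\mathcal{D}\subset\CC_U$ be a modular tensor subcategory. Then the end
\[
F=\int_{X\in\mathcal{D}}X\otimes X'
\]
is a conformal full field algebra over $U\otimes U$ with a nondegenerate invariant bilinear form.
\end{cor}
\begin{proof}
By Theorem \ref{chiral}(3), $\CC_U$ is closed under contragredients. So, by \cite{Mc2}, $(A,B)\mapsto A\otimes B$ identifies the Deligne product of $\CC_U$ with itself with $(\CC_{U\otimes U},\R_+)$ as a braided category. By (\ref{Rpm}), passing to $\R_{+-}$ reverses the braiding on the second factor.

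The Deligne product of $\mathcal{D}$ with its reverse is equivalent to the Drinfeld center of $\mathcal{D}$ \cite{Sh2}. Under this equivalence, $F$ is the image of the unit object under the right adjoint of the forgetful functor. This image is a commutative algebra, and it is Frobenius when $\mathcal{D}$ is unimodular \cite{Sh1}. Modular categories are unimodular \cite{ENO}. Dinaturality of the end shows that the twists of the two factors act equally on $F$, so $\theta_F=1_F$. Now apply Theorem \ref{main}.
\end{proof}

If $U$ is $C_2$-cofinite, one may take $\mathcal{D}=\CC_U$ by \cite{Mc3}. If $U$ is also rational, then $F$ is the sum of the modules $X\otimes X'$ over the simple modules $X$, as in \cite{K}.

\appendix
\section{The proof of Proposition \ref{four}}

Consider the formal series
\[
f(w',b,a,w)=\langle w',\Y_1(b,1)\Y_2(a,\eta)w\rangle .
\]
Conjugation by $z_1^{L(0)}$ reduces the proposition to this case, with $\eta=z_2/z_1$.

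Let $g(t)$ be a rational function with poles in $\{0,\eta,1,\infty\}$. For $v\in V$ and $p\in\{0,\eta,1\}$, put $v[g]_p=\sum g_nv_n$, where $\sum g_n(t-p)^n$ is the Laurent expansion of $g$ at $p$. Define $v[g]_\infty$ from the expansion in powers of $t$ at infinity, and let $T$ denote transposition. The Jacobi identity gives the finite relation
\begin{equation}\label{ward}
\begin{split}
f(v[g]_\infty^Tw',b,a,w)={}&f(w',v[g]_1b,a,w)+f(w',b,v[g]_\eta a,w)\\
&+f(w',b,a,v[g]_0w).
\end{split}
\end{equation}

\emph{Step 1: differential equations.} Put $x=\eta-1$ and $x^h=e^{\pi ih}(1-\eta)^h$. For homogeneous vectors define
\[
\tilde f=\eta^{\wt a+\wt w}\,x^{\wt a+\wt b}\,f ,
\]
and extend multilinearly. Let $M_N$ be the $\C[\eta]$-span of the series $\tilde f$ for which $w$ and $w'$ have weight at most $N$.

Let $v$ have weight $k\ge1$. Apply (\ref{ward}) with $g=t^{k-1}/(t-1)$ and with $g=(t/\eta)^{k-1}/(t-\eta)$. This expresses $\tilde f(w',v_{-1}b,a,w)$ and $\tilde f(w',b,v_{-1}a,w)$, respectively, through series $\tilde f(w',b,a,w)$ in which one argument has been modified. The coefficients are listed below; those without $g^{(j)}$ are given up to a constant factor.
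\[
\begin{array}{l|l|l}
\text{modified argument}&\text{first relation}&\text{second relation}\\ \hline
v_n^Tw',\ n\le k-2&x^k&\eta^{k-1-n}x^k\\
v_jb,\ j\ge0&x^{j+1}&-\eta^kx^{j+1}g^{(j)}(1)/j!\\
v_ja,\ j\ge0&-\eta^{j+1-k}x^{j+1}g^{(j)}(\eta)/j!&x^{j+1}\\
v_nw,\ n\ge k-1&\eta^{n+1-k}x^k&x^k
\end{array}
\]
All entries are polynomials in $\eta$. None of these modifications raises the weight of $w$ or $w'$, and in every term the total weight of the two middle arguments has dropped by at least $1$. By induction, $M_N$ is generated by the finitely many series $\tilde f$ with $a$ and $b$ in bases of graded complements of $C_1(A)$ and $C_1(B)$.

At $x=0$ all entries vanish except the two containing $g^{(j)}$. These take the values $-(-1)^j$ in the first relation and $1$ in the second. So, for $w$ and $w'$ of weight at most $N$,
\begin{equation}\label{modx}
\text{the map }a\otimes b\mapsto\tilde f(w',b,a,w)\text{ sends the elements (\ref{rel}) into }xM_N .
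\end{equation}

The derivative property gives
\begin{equation}\label{ode}
\eta x\frac{d}{d\eta}\tilde f=\tilde f(w',b,L(-1)a,w)+\big((\wt a+\wt w)x+(\wt a+\wt b)\eta\big)\tilde f .
\end{equation}
So the generators of $M_N$ satisfy a system $\eta(\eta-1)\vec f\,{}'=P(\eta)\vec f$ with a polynomial matrix $P$. Its only finite singularities are simple poles at $0$ and $1$. Hence the formal solutions converge for $0<|\eta|<1$ and continue along every path avoiding $0$ and $1$. This proves part 1.

Continue along the interval $(0,1)$. Near $x=0$, the elements of $M_N$ have convergent expansions $\sum_rx^r\ell_r(y)$, where $y=\log x$. Here the $\ell_r$ are polynomials of bounded degree, and the exponents lie in finitely many sets $r+\N$. So far these bounds depend on $N$.

\emph{Step 2: bounds independent of $N$.} Put $Q=Q(A,B)$, and define an operator $S$ on $A\otimes B$ by
\[
S(a\otimes b)=L(-1)a\otimes b+(\wt a+\wt b)\,a\otimes b .
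\]
Let $E$ be the set of eigenvalues of $S^*$ that have an eigenvector in $Q^*\subset(A\otimes B)^*$. Eigenvectors with distinct eigenvalues are independent, so $E$ is finite.

Fix $r$ and $D\ge0$. Suppose that $\partial_y^D$ kills the coefficients of $x^{r-1},x^{r-2},\dots$ in all elements of $M_N$. Fix $w$ and $w'$ of weight at most $N$, and regard the coefficient $\ell_r$ of $x^r$ in $\tilde f$ as a polynomial with values in $(A\otimes B)^*$. By (\ref{modx}), $\ell=\partial_y^D\ell_r$ takes values in $Q^*$. By (\ref{ode}),
\[
\partial_y\ell=(S^*-r)\ell .
\]
If $\ell\ne0$ has degree $s$, then the vectors $(S^*-r)^i\ell(0)$ for $0\le i\le s$ are independent elements of $Q^*$. The last of them is an eigenvector of $S^*$. So $s<\dim Q$ and $r\in E$.

Taking $D=0$ shows that the lowest exponent $r$ in each class modulo $\mathbb{Z}$ lies in $E$. By induction on $i\geq0$, the coefficient of $x^{r+i}$ has degree less than $(i+1)\dim Q$. So all exponents lie in $E+\N$, and for each exponent the power of $\log x$ is bounded independently of $N$.

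\emph{Step 3: an intermediate module.} Let $\Omega=(W_2'\otimes W_0)^*$. By Step 2, the expansion of $f(\cdot,b,a,\cdot)$ at $x=0$ is a series
\[
\Y(a,x)b\in\Omega[\log x]\{x\}
\]
with exponents in $E-\wt a-\wt b+\N$. It satisfies the $L(-1)$-derivative property. Let $Z\subset\Omega$ be the span of its coefficients, over all $a$ and $b$. For $v\in V$ and $p\in\mathbb{Z}$, define an operator $v_p$ on $\Omega$ by
\[
(v_p\mu)(w'\otimes w)=\mu\big(v[(t-1)^p]_\infty^Tw'\otimes w\big)-\mu\big(w'\otimes v[(t-1)^p]_0w\big).
\]
Take $g=(t-1)^m(t-1-x)^n$ in (\ref{ward}) and expand for small $x$. We obtain
\begin{equation}\label{jac}
\begin{split}
\sum_{j\ge0}\binom nj(-x)^jv_{m+n-j}\Y(a,x)b={}&\sum_{j\ge0}\binom nj(-x)^{n-j}\Y(a,x)v_{m+j}b\\
&+\sum_{j\ge0}\binom mjx^{m-j}\Y(v_{n+j}a,x)b .
\end{split}
\end{equation}
This is the Jacobi identity for $\Y$.

The case $n=0$ shows that $Z$ is stable under the operators $v_p$, and that $\one_p=\delta_{p,-1}$ on $Z$. Apply this case to the conformal vector with $m=1$, and use the derivative property. We find that the coefficients of $x^{h-\wt a-\wt b}$ are generalized eigenvectors of $L(0)$ with eigenvalue $h$. So $Z$ is graded, with weights in $E+\N$, and $v_p$ has degree $\wt v-p-1$. In particular, $v_p$ kills any given vector of $Z$ for large $p$.

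It remains to check the Jacobi identity on $Z$. For large $n$, (\ref{jac}) says that
\begin{equation}\label{loc}
(x_1-x)^nY_Z(v,x_1)\Y(a,x)b=(x_1-x)^n\Y(a,x)Y_B(v,x_1)b .
\end{equation}
Fix $u,v\in V$ and $j\in\mathbb{Z}$, and put
\begin{align*}
\Theta={}&(x_1-x_2)^jY(u,x_1)Y(v,x_2)-(-x_2+x_1)^jY(v,x_2)Y(u,x_1)\\
&-\sum_{i\ge0}Y(u_{j+i}v,x_2)\,\frac{\partial_{x_2}^i}{i!}\,x_1^{-1}\delta(x_2/x_1).
\end{align*}
The Jacobi identity is the vanishing of all such $\Theta$. The last sum is finite, and $\Theta$ vanishes on $B$. So, by (\ref{loc}), for large $n$ we have
\[
(x_1-x)^n(x_2-x)^n\,\Theta\,\Y(a,x)b=(x_1-x)^n(x_2-x)^n\,\Y(a,x)\,\Theta b=0 .
\]
The exponents of $x$ in $\Theta\,\Y(a,x)b$ are bounded below. Looking at the lowest terms in $x$, we may cancel the factors $x_i-x$. Hence $\Theta$ vanishes on $Z$.

Thus $Z$ is a generalized module with weights bounded below, spanned by the coefficients of the intertwining operator $\Y$. By Lemma \ref{nahm}, $Z\in\CC_V$. So $\Y=h\Y_{A,B}$ for some morphism $h$. If $A_0\cdot B_0=0$, then $\Y(a,x)b=0$ for all $a\in A_0$ and $b\in B_0$. For these vectors $f$ vanishes near $\eta=1$, and hence identically. This proves part 2. \qed

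\end{document}
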